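\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citing}{}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{miniremark}[theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\restrict}{\mathop{\llcorner}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\tl}{\mathbf{t}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short proof of the Sobolev Poincar\'e type\\ inequality for integral varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
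Menne's theorem that decay of the tilt of an integral varifold implies decay of
its height is derived, with the sharp exponents, directly from the monotonicity
formula and the Sobolev inequality. The proof uses no multivalued functions, no
compactness and no integrality. A shorter proof of his inequality at a fixed
scale is given separately.
\end{abstract}

\section*{Introduction}
For a graph, decay of the tilt yields decay of the height by the Sobolev
Poincar\'e inequality. Menne showed in \cite{Men10} that this remains true at
almost every point of an integral varifold, and he determined the exponents
which the mean curvature permits. His proof occupies most of that paper and
rests on an approximation by Lipschitzian multivalued functions. Here the
theorem is obtained by applying two classical inequalities to truncations of
the distance from the tangent plane.

\paragraph{Basic definitions.}
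Let $m,n\in\N$, let $U\subset\R^{n+m}$ be open, and let $\mu$ be a rectifiable
$n$ varifold in $U$, regarded as a Radon measure as in \cite{Sim83}. Its density
is $\theta(\mu,\cdot)$, its approximate tangent plane at $x$ is
$T_\mu(x)=T_x\mu$, and its first variation is
$\delta\mu(X)=\int\Div_\mu X\ud\mu$. Planes are identified with orthogonal
projections. Condition $(H_1)$ means that $\|\delta\mu\|$ is a Radon measure.
For $p>1$, condition $(H_p)$ means that $\delta\mu(X)=-\int H\cdot X\ud\mu$ with
$H\in L^p_{\mathrm{loc}}(\mu,\R^{n+m})$. Given $0<\alpha\le1$, the decay of
height and tilt at $a$ is measured by
\begin{align*}
 \hh_s(a)&=\limsup_{r\downarrow0}r^{-1-\alpha-n/s}
   \|\dist(\cdot-a,T_a\mu)\|_{L^s(\mu\restrict B_r(a))},\\
 \tl_q(a)&=\limsup_{r\downarrow0}r^{-\alpha-n/q}
   \|T_\mu-T_a\mu\|_{L^q(\mu\restrict B_r(a))}.
\end{align*}
For $1\le q<n$ let $q^*=nq/(n-q)$.

\paragraph{Known results.}
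Prompted by Sch\"atzle's work \cite{Sch09}, Menne bounded $\hh$ by $\tl$ for
integral varifolds in \cite[Theorem 3.11]{Men10}. This is the main theorem of
that paper. He deduced it from an inequality at a fixed scale for the distance
from a union of $Q$ parallel planes, \cite[Theorem 3.4]{Men10}, by comparing the
planes at consecutive scales. The underlying approximation refines those of
Almgren \cite[Chapter 3]{Alm00} and Brakke \cite[5.4]{Bra78}, and it is developed
further in \cite{Men12}. The critical exponent also requires an estimate from
\cite[2.9, 2.10]{Men09} for the set where the curvature is large.

Poincar\'e inequalities for functions on varifolds were derived from the
monotonicity formula by Simon \cite[\S18]{Sim83} and Hutchinson \cite{Hut90}.
Menne \cite{Men16} obtained versions adapted to higher density by means of a
relative isoperimetric inequality. For stationary integral varifolds, Brena,
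Decio and De~Lellis \cite{BDD25} bound the height by the tilt near a point of
density $Q$. These works are the closest to the present method, but their
inequalities are not needed for it.

\paragraph{Results of the present paper.}
The following statement contains \cite[Theorem 3.11]{Men10}. Integrality is
weakened to a lower density bound, and the constants do not depend on $m$.

\begin{citing}[Theorem \ref{thm:limit}]
Suppose $1\le Q<\infty$, $0<\alpha\le1$, $1\le p\le n$, $\mu$ satisfies $(H_p)$,
and $\theta(\mu,\cdot)\ge1$ holds $\mu$ almost everywhere. Then, at $\mu$ almost
every $a$ with $\theta(\mu,a)=Q$:
\begin{enumerate}
\item If $p<n$, $1\le q_1<n$ and $1\le q_2\le\min\{q_1^*,p^*/\alpha\}$, then
$\hh_{q_2}(a)\le\Gamma\,\tl_{q_1}(a)$ with $\Gamma=\Gamma(n,Q,q_1,q_2)<\infty$.
\item If $p=n<q\le\infty$, then $\hh_\infty(a)\le\Gamma\,\tl_q(a)$ with
$\Gamma=\Gamma(n,Q,q)<\infty$.
\end{enumerate}
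\end{citing}

The inequality at a fixed scale is no longer needed for this. Since it is of
independent interest, it is reproved in full as Theorem \ref{thm:fixed}.

\paragraph{Method of proof.}
Let $d=\dist(\cdot-a,T_a\mu)$ and $f=(1-d/t)^+$. The varifolds $f\mu$ and $\mu$
have the same density $Q$ at $a$, and the first variation of $f\mu$ exceeds that
of $\mu$ by at most the tilt divided by $t$. By the monotonicity formula for
$f\mu$, nearly all of the mass of $\mu$ in $B_r(a)$ therefore lies in $\{d<t\}$
once $t$ is a large multiple of $r^{1+\alpha}$. This single step replaces both
the approximation and the comparison of planes. The function $(d-t)^+$ now has
small support, so the error caused by cutting it off in the Sobolev inequality
can be absorbed. The curvature term is handled by H\"older's inequality at a
Lebesgue point of $H$.

\paragraph{Organisation of the paper.}
Section \ref{sec:basic} contains two lemmas and Section \ref{sec:limit} the
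proof of the main theorem. Section \ref{sec:fixed} treats the fixed scale and is
not used in the earlier sections.

\paragraph{Additional notation.}
Open and closed balls are written $B_r(a)$ and $\bar B_r(a)$, the Lebesgue
measure of $D\subset\R^n$ is $|D|$, and $\omega_n$ is that of the unit ball. The
tangential gradient is $\nabla^\mu$, the exponent conjugate to $p$ is $p'$, and
$\|\cdot\|_s$ is the norm of $L^s(\mu)$. Within proofs, $\Gamma$ may change from
line to line. Items of \cite{Men10} are numbered as in its arXiv version.

\section{Basic facts for real valued functions}\label{sec:basic}
In this section $\mu$ is a rectifiable $n$ varifold in $U$ satisfying $(H_1)$,
with $\theta(\mu,\cdot)\ge1$ almost everywhere. Two classical inequalities are
recalled, and one lemma is drawn from each.

\begin{miniremark}\label{classical}
Let $\nu$ be any rectifiable $n$ varifold in $U$ satisfying $(H_1)$. The
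monotonicity formula, see \cite[5.1]{All72} or \cite[\S17]{Sim83}, gives
\begin{equation}\label{eq:mono}
 s^{-n}\nu(B_s(a))\le r^{-n}\nu(B_r(a))
 +\int_s^r\varrho^{-n}\|\delta\nu\|(B_\varrho(a))\ud\varrho
\end{equation}
for $0<s<r$ with $\bar B_r(a)\subset U$. If $\nu$ has compact support, the
isoperimetric inequality, see \cite[7.1]{All72} and \cite[2.2]{Men09}, gives
\[
 \nu(\{\theta(\nu,\cdot)\ge1\})\le\gamma\,\nu(U)^{1/n}\|\delta\nu\|(U).
\]
Here $\gamma=\gamma_n$ denotes the best constant valid in all codimensions.

If $f\ge0$ is Lipschitzian, then
$\delta(f\mu)(X)=\delta\mu(fX)-\int\nabla^\mu f\cdot X\ud\mu$ by the product rule
and mollification. Hence
\begin{equation}\label{eq:product}
 \|\delta(f\mu)\|\le|\nabla^\mu f|\,\mu+f\,\|\delta\mu\|.
\end{equation}
The Sobolev inequality of Allard and of Michael and Simon \cite{MS73} will be
used in the form
\begin{equation}\label{eq:sobolev}
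 \|g\|_{n'}\le\gamma\Big(\int|\nabla^\mu g|\ud\mu+\int g\ud\|\delta\mu\|\Big)
\end{equation}
for Lipschitzian $g\ge0$ with compact support in $U$. To see that it holds for
$n=1$ and for singular $\|\delta\mu\|$ as well, apply the isoperimetric
inequality to $\min\{(g-t)^+/\varepsilon,1\}\mu$ and let
$\varepsilon\downarrow0$. For almost all $0<t<\|g\|_\infty$ this yields
\[
 \mu(\{g>t\})^{1-1/n}\le\gamma\Big(-\frac{\mathrm d}{\mathrm dt}
 \int_{\{g>t\}}|\nabla^\mu g|\ud\mu+\|\delta\mu\|(\{g>t\})\Big).
\]
Integration in $t$ and Minkowski's inequality give \eqref{eq:sobolev}.
\end{miniremark}

\begin{lemma}[Mass outside a slab]\label{lem:slab}
Suppose $\bar B_r(a)\subset U$, $\theta(\mu,a)=Q<\infty$, $T$ is an $n$
dimensional subspace, $d=\dist(\cdot-a,T)$, $\tau=|T_\mu-T|$, and $t>0$.

Then $|\nabla^\mu d|\le\tau$ holds $\mu$ almost everywhere, and
\begin{multline*}
 r^{-n}\mu(B_r(a)\cap\{d\ge t\})\le r^{-n}\mu(B_r(a))-Q\omega_n\\
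 +\int_0^r\varrho^{-n}\Big(t^{-1}\int_{B_\varrho(a)}\tau\ud\mu
 +\|\delta\mu\|(B_\varrho(a))\Big)\ud\varrho.
\end{multline*}
\end{lemma}

\begin{proof}
Where $d>0$, the gradient of $d$ is a unit vector $e\perp T$, so that
$|\nabla^\mu d|=|(T_\mu-T)e|\le\tau$. On $\{d=0\}$ the tangential gradient
vanishes almost everywhere.

Let $f=(1-d/t)^+$. Since $f$ is continuous and $f(a)=1$, one has
$\theta(f\mu,a)=Q$. By \eqref{eq:product},
$\|\delta(f\mu)\|\le t^{-1}\tau\mu+\|\delta\mu\|$. Finally,
\[
 (f\mu)(B_r(a))\le\mu(B_r(a))-\mu(B_r(a)\cap\{d\ge t\}).
\]
Apply \eqref{eq:mono} to $f\mu$ and let $s\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:sobolev}
Suppose $W\subset U$ is open, $1\le p\le n$, $0\le\psi<\infty$, and
\begin{equation}\label{eq:curv}
 \int\varphi\ud\|\delta\mu\|\le(2\gamma)^{-1}\|\varphi\|_{n'}
 +\psi\|\varphi\|_{p'}\quad\text{for $0\le\varphi\in C^0_{\mathrm c}(W)$}.
\end{equation}

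Then every Lipschitzian $g\ge0$ with compact support in $W$ satisfies:
\begin{enumerate}
\item If $p<n$ and $1\le q<n$, then
$\|g\|_{q^*}\le\Gamma\|\nabla^\mu g\|_q+(4\gamma\psi)^{p^*/q^*}\|g\|_\infty$.
\item If $\psi=0$ and $n<q\le\infty$, then
$\|g\|_\infty\le\Gamma\,\mu(\{g>0\})^{1/n-1/q}\|\nabla^\mu g\|_q$.
\end{enumerate}
Here $\Gamma$ depends only on $n$ and $q$.
\end{lemma}

\begin{proof}
One may assume $\|g\|_\infty>0$. By \eqref{eq:sobolev} and \eqref{eq:curv},
\begin{equation}\label{eq:absorbed}
 \|\varphi\|_{n'}\le2\gamma\big(\|\nabla^\mu\varphi\|_1+\psi\|\varphi\|_{p'}\big)
\end{equation}
for Lipschitzian $\varphi\ge0$ with compact support in $W$.

For (1), take $\varphi=g^k$ with $k=q^*/n'\ge1$, and let $I=\int g^{q^*}\ud\mu$.
Since $k-1=q^*/q'$ and $k=q^*/p^*+q^*/p'$, H\"older's inequality gives
\[
 I^{1-1/n}\le2\gamma k\,I^{1-1/q}\|\nabla^\mu g\|_q
 +2\gamma\psi\,\|g\|_\infty^{q^*/p^*}I^{1-1/p}.
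\]
One of the two summands is at least half the left hand side. Thus either
$I^{1/q^*}\le4\gamma k\|\nabla^\mu g\|_q$ or
$I^{1/p^*}\le4\gamma\psi\|g\|_\infty^{q^*/p^*}$, and (1) follows.

For (2), the truncation argument of De~Giorgi and Stampacchia applies. Let
$\beta=1/n-1/q>0$, $K=2\gamma\|\nabla^\mu g\|_q$ and $J(t)=\int(g-t)^+\ud\mu$.
H\"older's inequality and \eqref{eq:absorbed} with $\varphi=(g-t)^+$ give
\[
 J(t)\le K\mu(\{g>t\})^{1+\beta}\quad\text{for $t\ge0$}.
\]
As $-J'(t)=\mu(\{g>t\})$ for almost all $t$, the function $J^{\beta/(1+\beta)}$
decreases at rate at least $\frac{\beta}{1+\beta}K^{-1/(1+\beta)}$ on
$(0,\|g\|_\infty)$. Therefore
\[
 \|g\|_\infty\le(1+1/\beta)K^{1/(1+\beta)}J(0)^{\beta/(1+\beta)}
 \le(1+1/\beta)K\mu(\{g>0\})^\beta.\qedhere
\]
\end{proof}

\section{Decay of the height}\label{sec:limit}
The two lemmas are now combined to prove the main theorem.

\begin{theorem}\label{thm:limit}
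Suppose $1\le Q<\infty$, $0<\alpha\le1$, $1\le p\le n$, and $\mu$ is a
rectifiable $n$ varifold in $U$ satisfying $(H_p)$, with $\theta(\mu,\cdot)\ge1$
almost everywhere.

Then, at $\mu$ almost every $a$ with $\theta(\mu,a)=Q$:
\begin{enumerate}
\item If $p<n$, $1\le q_1<n$ and $1\le q_2\le\min\{q_1^*,p^*/\alpha\}$, then
$\hh_{q_2}(a)\le\Gamma\,\tl_{q_1}(a)$ with $\Gamma=\Gamma(n,Q,q_1,q_2)<\infty$.
\item If $p=n<q\le\infty$, then $\hh_\infty(a)\le\Gamma\,\tl_q(a)$ with
$\Gamma=\Gamma(n,Q,q)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), let $s=\max\{q_2,n'\}$ and define $q$ by $q^*=s$. Since $n'\le q_1^*$
and $n'\le p^*$, one has $1\le q\le q_1$ and $\alpha s\le p^*$. In case (2), let
$s=\infty$. Because $r^{-n}\mu(B_r(a))\to Q\omega_n$, H\"older's inequality
reduces both cases to $\hh_s(a)\le\Gamma\,\tl_q(a)$. From now on, $\Gamma$
depends only on $n$, $Q$ and $q$.

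\emph{Choice of the point.}
Write $\|\delta\mu\|=|H|\mu+\varsigma$ with $\varsigma$ singular with respect to
$\mu$, so that $\varsigma=0$ if $p>1$. By the differentiation theorem for Radon
measures \cite[2.9]{Fed69}, at almost every $a$ with density $Q$ the plane
$T=T_a\mu$ exists and
\begin{equation}\label{eq:lebesgue}
 \psi(r):=\|H-H(a)\|_{L^p(\mu\restrict B_r(a))}+\varsigma(B_r(a))=o(r^{n/p}).
\end{equation}
Fix such a point. Abbreviate $B_r=B_r(a)$, let $\|\cdot\|_{s,r}$ be the norm of
$L^s(\mu\restrict B_r)$, and define $d$ and $\tau$ as in Lemma \ref{lem:slab}.
By \eqref{eq:lebesgue}, $\|\delta\mu\|(B_r)=O(r^n)$. As
$\spt\varsigma\subset\spt\mu$, also
\[
 \int\varphi\ud\|\delta\mu\|\le|H(a)|\,\mu(B_r)^{1/n}\|\varphi\|_{n'}
 +\psi(r)\|\varphi\|_{p'}\quad\text{for $0\le\varphi\in C^0_{\mathrm c}(B_r)$}.
\]
For small $r$, condition \eqref{eq:curv} therefore holds in $W=B_r$, with
$\psi=\psi(r)$ if $p<n$ and with $\psi=0$ if $p=n$.

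One may assume $\tl_q(a)<\infty$. Fix $\lambda$ with $\tl_q(a)<\lambda<\infty$.
For small $\varrho$,
\[
 \|\tau\|_{q,\varrho}\le\lambda\varrho^{\alpha+n/q},\qquad
 \int_{B_\varrho}\tau\ud\mu\le\Gamma\lambda\varrho^{n+\alpha}.
\]

\emph{Most of the mass is low.}
For $\Lambda\ge1$, to be chosen below, let
\[
 t=\Lambda\lambda r^{1+\alpha},\qquad E=B_{2r}\cap\{d>t\}.
\]
Lemma \ref{lem:slab} with radius $2r$ gives
$(2r)^{-n}\mu(E)\le o(1)+\Gamma/\Lambda+O(r)$. Hence
\begin{equation}\label{eq:small}
 \mu(E)\le\Gamma\Lambda^{-1}r^n\quad\text{for all sufficiently small $r$}.
\end{equation}

\emph{Estimate of the remaining mass.}
Choose $\zeta\in C^1_{\mathrm c}(B_{2r})$ with $0\le\zeta\le1$, $\zeta=1$ on
$B_r$ and $|D\zeta|\le2/r$. Let $g=\zeta\,(d-t)^+$. Then $g\le2r$,
$\{g>0\}\subset E$, and $|\nabla^\mu g|\le(\tau+2d/r)\chi_E$, so that
\[
 \|\nabla^\mu g\|_q\le\|\tau\|_{q,2r}+2r^{-1}\mu(E)^{1/q-1/s}\|d\|_{s,2r}.
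\]
In both cases Lemma \ref{lem:sobolev} and \eqref{eq:small} now yield
\[
 \|g\|_s\le\Gamma\lambda r^{1+\alpha+n/s}+\Gamma\Lambda^{-1/n}\|d\|_{s,2r}
 +o(r^{1+\alpha+n/s}).
\]
The last term is absent in case (2). In case (1) it is
$2r(4\gamma\psi(2r))^{p^*/s}$, which is $o(r^{1+(n+p^*)/s})$ because
$np^*/p=n+p^*$. The bound then follows from $\alpha s\le p^*$.

Let $\Phi(r)=r^{-1-\alpha-n/s}\|d\|_{s,r}$. Since $d\le t+g$ on $B_r$,
\[
 \Phi(r)\le\Gamma\Lambda\lambda+\Gamma\Lambda^{-1/n}\Phi(2r)+o(1).
\]
Fix $\Lambda=\Lambda(n,Q,q)$ so that the coefficient of $\Phi(2r)$ is at most
$1/2$. Then there is $r_0>0$ with $\bar B_{2r_0}(a)\subset U$ such that
\[
 \Phi(r)\le\Gamma\lambda+\tfrac12\Phi(2r)\quad\text{for $0<r\le r_0$}.
\]
As $\Phi$ is bounded on $[r_0,2r_0]$, iteration gives
$\hh_s(a)=\limsup_{r\downarrow0}\Phi(r)\le2\Gamma\lambda$. Finally, let
$\lambda\downarrow\tl_q(a)$.
\end{proof}

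\begin{remark}
The conclusion holds at every point of density $Q$ at which $T_a\mu$ exists and
\eqref{eq:lebesgue} is satisfied. The restriction $\alpha q_2\le p^*$ cannot be
relaxed, by the example in \cite[1.2]{Men09}.
\end{remark}

\section{The inequality at a fixed scale}\label{sec:fixed}
In this section \cite[Theorem 3.4]{Men10} is proved. That statement counts
sheets, so integrality and $Q$ valued functions do enter.

Lemmas \ref{lem:upper} and \ref{lem:layers} and Steps 2 and 3 below condense
arguments of Brakke \cite[5.3, 5.4]{Bra78} and Menne \cite[Section 2]{Men10}.
The main simplification is in Steps 4 and 5. The part of the varifold off the
graph has mass of order $b$ and is shown to lie within distance of order
$b^{1/n}$ from the graph, after which its height can be estimated by its
supremum. This replaces \cite[Lemma 2.13]{Men10} and the covering argument in
\cite[Lemma 2.18\,(6)]{Men10}. The differentiability theory of $Q$ valued
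functions and Almgren's retraction are not needed either.

\begin{miniremark}\label{setting}
By an isometry and a homothety, the centre is taken to be $0$, the radius $1$,
and the reference plane $T=\R^n\times\{0\}$. Let $\pi$ and $\sigma$ be the
projections of $\R^n\times\R^m$ onto its factors, $B=B_1(0)\subset\R^n$,
$\tau=|T_\mu-T|$, and
\[
 C(r,h)=\{x:|\pi x|\le r,\ |\sigma x|\le h\},\qquad C=C(1,h),\qquad C'=C(3,h+2).
\]
Suppose $Q\in\N$, $1\le M<\infty$, $0<h\le\infty$,
$0<\eta\le\min\{1,(2\gamma)^{-1}\}$, and $\mu$ is an integral $n$ varifold
satisfying $(H_1)$ in an open superset of $C'$, with
\begin{equation}\label{eq:global}
 \mu(C')\le M\omega_n,\qquad\|\delta\mu\|(C')\le\eta^2,\qquad
 \int_{C'}\tau\ud\mu\le3^n\eta^2.
\end{equation}
For $c>0$, let $A_c$ consist of those $x\in C\cap\spt\mu$ for which
\[
 \|\delta\mu\|(\bar B_\varrho(x))\le c\,\mu(\bar B_\varrho(x))^{1-1/n}
 \quad\text{for $0<\varrho<2$}.
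\]
Let $G=A_{1/(2\gamma)}$. Let $F\subset G$ consist of those $x\in A_\eta$ for which
$\theta(\mu,x)\in\N$ and
\[
 \int_{\bar B_\varrho(x)}\tau\ud\mu\le\eta\,\mu(\bar B_\varrho(x))
 \quad\text{for $0<\varrho<2$}.
\]
These are Borel sets. A standard consequence of the isoperimetric inequality,
see \cite[2.5]{Men09}, is
\begin{equation}\label{eq:lower}
 \mu(\bar B_\varrho(x))\ge(2n\gamma)^{-n}\varrho^n
 \quad\text{for $x\in G$, $0<\varrho<2$}.
\end{equation}
For finite $X\subset F$ let $\theta(X)=\sum_{x\in X}\theta(\mu,x)$. The set $X$ is
called \emph{steep} if $|\sigma(x-x')|\ge|\pi(x-x')|$ for all $x,x'\in X$.

The space $Q_Q(\R^m)$ of unordered $Q$ tuples $\sum_j[\![z_j]\!]$ carries the
metric $\mathcal G$, the least Euclidean distance over all orderings. By Almgren
\cite[1.2]{Alm00}, there is a bi-Lipschitzian embedding
$\boldsymbol\xi:Q_Q(\R^m)\to\R^P$, where $P$ and the constants depend only on $m$
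and $Q$.
\end{miniremark}

\begin{miniremark}\label{limits}
Consider integral varifolds whose domains eventually contain each compact subset
of an open set $W$. Suppose that on each such subset their masses are bounded,
while their total first variations and the integrals of $\tau$ tend to $0$. By
Allard's compactness theorem \cite[6.4]{All72}, a subsequence converges to a
stationary integral varifold $\nu$ in $W$ with $T_\nu=T$ almost everywhere.
Testing with vector fields parallel to $T$ shows that the derivatives of $\nu$
along $T$ vanish. In each ball contained in $W$, the measure $\nu$ is therefore a
locally finite sum of planes $\R^n\times\{z_j\}$ with multiplicities
$\theta_j\in\N$.
\end{miniremark}

\begin{lemma}\label{lem:upper}
Suppose \ref{setting} holds and $\eta$ is small in terms of $m$, $n$ and $M$.

Then, with $\Gamma=\Gamma(n,M)$, all $x\in F$ and $0<\varrho\le2$ satisfy
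\[
 \mu(B_\varrho(x))\le\Gamma\varrho^n,\qquad
 \|\delta\mu\|(B_\varrho(x))\le\Gamma\eta\varrho^{n-1},\qquad
 \int_{B_\varrho(x)}\tau\ud\mu\le\Gamma\eta\varrho^n.
\]
\end{lemma}

\begin{proof}
Let $L=\lceil M\rceil+1/2$. By the definition of $F$, it suffices to show
$\mu(B_\varrho(x))\le L\omega_n\varrho^n$, which is clear for $1\le\varrho\le2$.
Suppose it fails for $\mu_i$ and $x_i$ with $\eta_i\to0$, and let $\varrho_i\le1$
be the supremum of the radii at which it fails. Rescale $B_{2\varrho_i}(x_i)$ to
$B_2(0)$. By \ref{limits} one obtains a limit $\nu$ with
$\nu(\bar B_1(0))\ge L\omega_n$ and $\nu(B_t(0))\le L\omega_nt^n$ for $1<t<2$.
The ratio
\[
 \frac{\nu(B_t(0))}{\omega_nt^n}=\sum_j\theta_j\big((1-|z_j|^2/t^2)^+\big)^{n/2}
\]
is nondecreasing in $t$, so it equals $L$ throughout $(1,2)$. This forces every
$z_j$ to vanish. Hence $L\in\N$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:layers}
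Suppose \ref{setting} holds, $0<\kappa<1$, and $\eta$ is small in terms of $m$,
$n$, $Q$, $M$ and $\kappa$. Let $D\subset\R^n$ be an open ball of radius $t\le1$,
and write $V(X)=\bigcup_{x\in X}D\times B_{\kappa t}(\sigma x)$.

Then:
\begin{enumerate}
\item If $x\in G$, $\pi x\in\bar D$ and $\min\{\dist(x,F),1\}\le3t$, then
$\mu(V(\{x\}))\ge(1-\kappa)|D|$.
\item If $X\subset F$ is steep, $\pi(X)\subset\bar D$, $k\in\N$ and
$k\le\min\{\theta(X),Q+1\}$, then $\mu(V(X))\ge(k-\kappa)|D|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (1)]
The bounds of Lemma \ref{lem:upper} hold for $B_{2t}(x)$ with a larger $\Gamma$.
For $t\ge1/3$ this follows from \eqref{eq:global}, and for $t<1/3$ one has
$B_{2t}(x)\subset B_{6t}(x')$ with $x'\in F$.

Given counterexamples with $\eta_i\to0$, rescale $B_{2t_i}(x_i)$ to $B_2(0)$ and
pass to a limit $\nu$ by \ref{limits}. The rescaled balls $D_i$ may be assumed to
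converge to a unit ball $D_\infty$ with $0\in\bar D_\infty$. By \eqref{eq:lower},
$0\in\spt\nu$. So $\nu$ gives measure at least $\omega_n$ to
$D_\infty\times\{0\}\subset B_2(0)$. Lower semicontinuity of mass on open sets
yields $\liminf t_i^{-n}\mu_i(V(\{x_i\}))\ge\omega_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
Discarding points, one may assume $\#X\le Q+1$. Suppose there are counterexamples
with $\eta_i\to0$ and with $k$ and $\#X_i$ fixed. Let $\varrho_i\le t_i$ be maximal
such that
\begin{equation}\label{eq:stop}
 \mu_i\Big(\bigcup_{x\in X_i}B_\varrho(x)\Big)\ge(k-1/2)\omega_n\varrho^n
 \quad\text{for $0<\varrho\le\varrho_i$}.
\end{equation}
Since $\theta(X_i)\ge k$, one has $\varrho_i>0$.

Rescale by $1/\varrho_i$. Along a subsequence, $X_i$ splits into groups of bounded
diameter whose mutual distances tend to infinity. Translate each group so that
one of its points is the origin of a separate copy of $\R^{n+m}$. By Lemma
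\ref{lem:upper} and \ref{limits}, one obtains a finite limit set $X_\infty$ and a
limit varifold $\nu$ in $\bigcup_{x\in X_\infty}B_2(x)$.

Passing to the limit in \eqref{eq:stop} and letting the radius tend to $0$ gives
$\sum_{x\in X_\infty}\theta(\nu,x)\ge k-1/2$. This sum is an integer, hence at
least $k$. Steepness persists in each copy, so the discs $(x+T)\cap B_2(x)$ for
$x\in X_\infty$ are pairwise disjoint. On each of them $\nu$ has the constant
multiplicity $\theta(\nu,x)$. Consequently,
\[
 \liminf_{i\to\infty}\varrho_i^{-n}
 \mu_i\Big(\bigcup_{x\in X_i}B_{\varrho_i}(x)\Big)\ge k\omega_n.
\]
For large $i$, the maximality of $\varrho_i$ thus forces $\varrho_i=t_i$.

In each copy the rescaled $D_i$ may now be assumed to converge to a unit ball
$D_\infty$. For each $x\in X_\infty$ in that copy, $\pi x\in\bar D_\infty$ and
therefore $D_\infty\times\{\sigma x\}\subset(x+T)\cap B_2(x)$. As in (1), it
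follows that $\liminf t_i^{-n}\mu_i(V(X_i))\ge k\omega_n$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:fixed}
Suppose $m,n,Q\in\N$, $1\le M<\infty$ and $0<\delta\le1$.

Then there is $\varepsilon>0$ for which the following is true. Let
$\delta<h\le\infty$, and let $\mu$ be an integral $n$ varifold satisfying $(H_1)$
in an open superset of $C'$, with
\begin{gather*}
 (Q-1+\delta)\omega_n\le\mu(C)\le(Q+1-\delta)\omega_n,\\
 \mu\big(C(1,h+\delta)\setminus C(1,h-\delta)\big)\le(1-\delta)\omega_n,\\
 \mu(C')\le M\omega_n,\qquad\|\delta\mu\|(C')\le\varepsilon,\qquad
 3^{-n}\textstyle\int_{C'}\tau\ud\mu\le\varepsilon.
\end{gather*}
Let either $1\le q<n$ and $s=q^*$, or $n<q\le\infty$ and $s=\infty$. Then there
are $S\in Q_Q(\R^m)$ with $\spt S\subset\bar B_h(0)$ and a measurable set
$Y\subset\bar B$ such that
\[
 f(y)=\sum_{\pi x=y}\theta(\mu\restrict G,x)[\![\sigma x]\!]
\]
belongs to $Q_Q(\R^m)$ for $y\in Y$, and
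\begin{multline*}
 \|\dist(\sigma(\cdot),\spt S)\|_{L^s(\mu\restrict G)}
 +\|\mathcal G(f,S)\|_{L^s(Y)}+|\bar B\setminus Y|^{1/s+1/n}\\
 \le\Gamma\big(\|\tau\|_{L^q(\mu\restrict C')}
 +\mu(C\setminus A_\varepsilon)^{1/q}\big).
\end{multline*}
Here $\Gamma$ depends only on $m$, $n$, $Q$, $M$, $\delta$ and $q$.
\end{theorem}

\begin{proof}
The case $q=\infty$ follows from the case $q=n+1$, so assume $q<\infty$. Let
$\kappa=\delta/(4Q+4)$ and $\varepsilon=\eta^2$, where $\eta$ is small in terms of
$m$, $n$, $Q$, $M$ and $\delta$. Then \ref{setting} applies.

\emph{Step 1: the exceptional mass.}
Let $b=\mu(C\setminus F)$. Almost every point of $C\setminus F$ is the centre of a
closed ball in $C'$ which violates the curvature condition or the tilt condition
in the definition of $F$. Balls of the first kind do not occur if $n=1$, and
otherwise they have mass at most $(\eta^{-1}\|\delta\mu\|(\bar B_\varrho(x)))^{n'}$.
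Balls of the second kind have mass at most
$\eta^{-j}\int_{\bar B_\varrho(x)}\tau^j\ud\mu$ for $j\in\{1,q\}$. Besicovitch's
covering theorem, \eqref{eq:global} and $A_\varepsilon\subset A_\eta$ give
\begin{equation}\label{eq:b}
 b\le\Gamma\eta,\qquad
 b\le\mu(C\setminus A_\varepsilon)+\Gamma\eta^{-q}\int_{C'}\tau^q\ud\mu.
\end{equation}
Here and through Step 4, $\Gamma$ depends only on $m$, $n$ and $Q$. In particular,
one may assume $b<\min\{1,\delta\omega_n/4\}$.

\emph{Step 2: the graph.}
Every $x\in G$ satisfies $|\sigma x|\le h-\delta/2$. Otherwise Lemma
\ref{lem:layers}\,(1) with $D=B$ would place mass $(1-\kappa)\omega_n$ in
$C(1,h+\delta)\setminus C(1,h-\delta)$. Hence $V(X)\subset C$ whenever
$X\subset G$ and $D\subset B$. Lemma \ref{lem:layers}\,(2) with $D=B$ and $k=Q+1$,
together with the upper bound on $\mu(C)$, now shows that
\begin{equation}\label{eq:steep}
 \theta(X)\le Q\quad\text{for every steep $X\subset F$}.
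\end{equation}
In particular, each fibre $F_y=F\cap\pi^{-1}(y)$ is finite and
$N(y):=\theta(F_y)\le Q$. Define
\[
 Y_0=\{N=Q\},\qquad Z=\bar B\setminus Y_0,\qquad K=F\cap\pi^{-1}(Y_0),
\]
and let $f_0(y)=\sum_{x\in F_y}\theta(\mu,x)[\![\sigma x]\!]$ for $y\in Y_0$.

Let $y,y'\in Y_0$ be distinct and $X\subset F_y$. Let $X'$ consist of those
$x'\in F_{y'}$ with $\dist(\sigma x',\sigma(X))\ge|y-y'|$. Then $X\cup X'$ is
steep, so $\theta(X)\le\theta(F_{y'}\setminus X')$ by \eqref{eq:steep}. This is the
condition of Hall's marriage theorem \cite{Hal35}. The $Q$ points of $f_0(y)$ and
$f_0(y')$ can therefore be matched at distances less than $|y-y'|$, and $f_0$ is
Lipschitzian with constant at most $Q^{1/2}$.

\emph{Step 3: the mass off the graph.}
By differentiation, $\tau\le\eta$ almost everywhere on $F$. For small $\eta$ the
area formula thus shows that $N$ is measurable and that
\begin{equation}\label{eq:area}
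 \int_DN\ud y\le\mu(F\cap\pi^{-1}(D))\le(1+\kappa)\int_DN\ud y
\end{equation}
for measurable $D\subset\bar B$. With
$\beta(D)=\mu(\pi^{-1}(D)\cap C\setminus F)$, it follows that
\[
 \mu(C\cap\pi^{-1}(D))\le\beta(D)+(1+\kappa)Q|D|-|Z\cap D|.
\]
Taking $D=\bar B$ and using the lower bound on $\mu(C)$ gives $|Z|<\omega_n$. So
$B$ meets $Y_0$. If $D\subset B$ is any open ball containing a point $y\in Y_0$,
then Lemma \ref{lem:layers}\,(2) with $X=F_y$ bounds the left hand side below by
$(Q-\kappa)|D|$. Hence
\[
 |Z\cap D|\le\beta(D)+|D|/4.
\]
In particular, $|Z|<\omega_n/2$.

Let $z\in B$ be a density point of $Z$. The balls $D=B_t((1-t)z)$, $0<t\le1$,
contain $z$ and lie in $B$. By continuity, one of them satisfies
$|Z\cap D|=|D|/2$. This ball meets $Y_0$, so $|D|\le4\beta(D)$. Vitali's covering
theorem and \eqref{eq:area} yield
\begin{equation}\label{eq:off}
 |Z|\le4\cdot5^nb,\qquad\mu(C\setminus K)\le b+(1+\kappa)Q|Z|\le\Gamma b.
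\end{equation}

\emph{Step 4: the distance from the graph.}
Let $x\in G$ with $t:=\frac13\min\{\dist(x,K),1\}>0$, and let $D=B_t((1-t)\pi x)$.
Then $V(\{x\})\subset C\cap B_{3t}(x)\subset C\setminus K$. Since $K\subset F$,
Lemma \ref{lem:layers}\,(1) applies, and \eqref{eq:off} gives $t^n\le\Gamma b$.
For small $\eta$ this forces $t<1/3$. Thus
\begin{equation}\label{eq:near}
 \dist(x,K)\le\Gamma b^{1/n}\quad\text{for all $x\in G$}.
\end{equation}

\emph{Step 5: the height.}
Now $\eta$ is fixed, and $\Gamma$ may depend on all the parameters in the
statement. Let $E=\|\tau\|_{L^q(\mu\restrict C')}+b^{1/q}$. By \eqref{eq:b}, it
suffices to bound the three terms by $\Gamma E$.

Extend $\boldsymbol\xi\circ f_0$ to $u:\R^n\to\R^P$ with Lipschitz constant at most
$\Gamma$. Up to an $\mathcal H^n$ null set, $K$ is a countable disjoint union of
graphs of $C^1$ maps $w_j$ over measurable sets $Y_j$, on each of which the
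density is a constant $\theta_j$ and $T_\mu$ is the tangent plane of the graph.
Almost every $y\in Y_0$ is a density point of the intersection of the finitely
many $Y_j$ containing it. On that intersection $f_0=\sum\theta_j[\![w_j]\!]$, the
sum being taken over the same indices. As $\tau\le\eta$ almost everywhere on $K$,
it follows that
\[
 |Du(y)|\le\Gamma\max_{j:\,y\in Y_j}|Dw_j(y)|\le\Gamma\max_{x\in F_y}\tau(x)
 \quad\text{for almost all $y\in Y_0$}.
\]
The area formula and \eqref{eq:off} give $\|Du\|_{L^q(B)}\le\Gamma E$.

By the Euclidean Sobolev Poincar\'e inequality, or Morrey's inequality if $q>n$,
there is $c\in\R^P$ with $\|u-c\|_{L^s(B)}\le\Gamma E$. Since
$|Y_0|>\omega_n/2$, some $y_0\in Y_0$ has $|u(y_0)-c|\le\Gamma E$. Let
$S=f_0(y_0)$ and $v=|u-u(y_0)|$. Then $\spt S\subset\bar B_h(0)$ and
\[
 \|v\|_{L^s(B)}\le\Gamma E,\qquad
 \dist(\sigma x,\spt S)\le\mathcal G(f_0(\pi x),S)\le\Gamma v(\pi x)
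 \quad\text{for $x\in K$}.
\]
With \eqref{eq:area}, this bounds the second term and the part of the first term
on $K$.

If $b=0$, then $\mu(G\setminus K)=0$. If $b>0$, average the Lipschitzian function
$v$ over balls of radius $b^{1/n}$ contained in $B$ to get
$\sup_{\bar B}v\le\Gamma(b^{-1/s}E+b^{1/n})$. By \eqref{eq:near}, the same bound
holds for $\dist(\sigma(\cdot),\spt S)$ on all of $G$. Using \eqref{eq:off},
$b\le1$ and $1/s+1/n\ge1/q$, one concludes that
\[
 \|\dist(\sigma(\cdot),\spt S)\|_{L^s(\mu\restrict(G\setminus K))}
 \le\Gamma b^{1/s}\big(b^{-1/s}E+b^{1/n}\big)\le\Gamma E.
\]

Finally, $\theta(\mu\restrict G,x)=\chi_G(x)\,\theta(\mu,x)\in\N\cup\{0\}$ for
$\mathcal H^n$ almost all $x$, and the set of $x\in C\setminus F$ with
$\theta(\mu,x)\ge1$ has $\mathcal H^n$ measure at most $b$. Removing the
projections of these two exceptional sets from $Y_0$, one obtains a measurable
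$Y\subset Y_0$ on which $f=f_0$, with $|\bar B\setminus Y|\le\Gamma b$. This bounds
the third term.
\end{proof}

\begin{remark}
The left hand side in Theorem \ref{thm:fixed} dominates the $s$ height of
$\mu\restrict G$ in the sense of \cite[Definition 3.1]{Men10}, and $A_\varepsilon$
is the set called $A$ there. Both parts of \cite[Theorem 3.4]{Men10} follow.
\end{remark}

\end{document}
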